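\documentclass[oneside,a4paper]{amsart}
\usepackage[T1]{fontenc}
\usepackage{amssymb,amsthm}
\usepackage[colorlinks=true,linkcolor=blue]{hyperref}

\numberwithin{equation}{section}
\theoremstyle{plain}
\newtheorem*{thm*}{Theorem}
\newtheorem*{conj*}{Conjecture}
\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lem}[thm]{Lemma}
\newtheorem{cor}[thm]{Corollary}
\theoremstyle{definition}
\newtheorem{defn}[thm]{Definition}
\newtheorem{example}[thm]{Example}
\theoremstyle{remark}
\newtheorem{rem}[thm]{Remark}
\newtheorem{notation}[thm]{Notation}

\DeclareMathOperator{\Spec}{Spec}
\DeclareMathOperator{\Alt}{Alt}
\DeclareMathOperator{\Gal}{Gal}
\DeclareMathOperator{\SL}{SL}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\F}{\mathbb{F}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\OO}{\mathcal{O}}

\begin{document}

\title{\'Etale Covers of $\PP^1_{\Z}$ Minus Three Sections}
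\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
Let $D$ be a finite union of sections of $\PP^1_{\Z}$. Shimizu and Yamaguchi conjectured that $\PP^1_{\Z}-D$ is simply connected whenever $D$ has normal crossings at the prime $2$. We disprove this with three sections, disjoint modulo $2$, whose complement has a connected \'etale cover of degree $25$. More generally, we prove that no finite set of primes can take the place of $2$. Three sections that are disjoint modulo an even integer $N$ can be moved, within their congruence classes, so that the fundamental group has an arbitrarily large alternating quotient. On the other hand, the conjecture holds if the complement has an integral point. For three sections with normal crossings at a finite set of primes containing $2$, we determine exactly when their position at those primes forces simple connectedness.
\end{abstract}

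\maketitle

\section*{Introduction}

This paper is about finite \'etale covers of open subschemes of $\PP^1_{\Z}$. A finite set $A\subseteq\PP^1(\Q)$ determines a divisor $D_A$ in $\PP^1_{\Z}$, the union of the sections through the points of $A$, and we denote its complement by $U_A$. When $|A|\geq3$ the complex curve $U_{A,\C}$ has a great many covers. A cover of $U_A$, however, must also be unramified along every fiber of $U_A\to\Spec\Z$, and this is a severe restriction. The basic problem is to decide when the \'etale fundamental group $\pi_1(U_A)$ is trivial, as $\pi_1(\Spec\Z)$ is by Minkowski's theorem.

A theorem of T.~Saito, recorded in \cite[Appendix]{Ihara}, says that $\pi_1(U_A)=1$ if $D_A$ has normal crossings at every prime. Shimizu and Yamaguchi \cite{SY} discovered that much of this information is carried by the prime $2$ alone. They proved that $\pi_1(U_A)$ has no nontrivial finite solvable quotient if and only if $D_A$ has normal crossings at $2$, and they proposed the following.

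\begin{conj*}[{\cite[Introduction]{SY}}]
If $D_A$ has normal crossings at $2$, then $\pi_1(U_A)=1$.
\end{conj*}

The hypothesis forces $|A|\leq6$. In \cite{SY} the conjecture is proved for $|A|\leq2$, and certain groups $\mathrm{PSL}_2(q)$ are excluded as quotients when $|A|=3$ or when $D_A$ also has normal crossings at $3$. The result on solvable covers has since been extended to higher dimension by Yamaguchi \cite{Yamaguchi}.

We will show that the conjecture is false.

\begin{thm*}
{[}\ref{ex:25}{]} Let $A=\{0,\beta,\infty\}$, where $\beta=21^{14}\,11^{22}/5^{25}$. The three sections of $D_A$ are disjoint modulo $2$, and the polynomial
\[
x^3(x^2-15x+147)^{11}
\]
defines a connected finite \'etale cover of $U_A$. The group of its Galois closure is the alternating group $\Alt(25)$.
\end{thm*}

In view of Saito's theorem, one could hope to repair the conjecture by asking for normal crossings at some larger finite set of primes. Our main result rules this out. It also shows that, once three of the sections are disjoint at those primes, no further congruence condition there can help.

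\begin{thm*}
{[}\ref{thm:main}, \ref{cor:false}{]} Let $N$ be an even positive integer, and suppose that three of the points of $A$ are pairwise distinct modulo every prime dividing $N$. Then for infinitely many $d$ there is a set $B\equiv A\pmod N$ with a surjection
\[
\pi_1(U_B)\longrightarrow\Alt(d).
\]
In particular the conjecture fails for $3$, $4$, $5$ and $6$ sections.
\end{thm*}

The covers are given by monic polynomials $F=x^aQ^c\in\Z[x]$ with
\[
F'=x^{a-1}Q^{c-1}(\ell x-\lambda)^k.
\]
Over $\C$ these are familiar objects, the Shabat polynomials of certain plane trees of diameter four (see \cite{LZ,Zapponi}). The use of polynomials whose derivative is a square to realize alternating groups goes back to Hilbert \cite{Hilbert}. Our task is to control all primes at once. The derivative of a monic polynomial has the degree as its leading coefficient, so the primes dividing the degree threaten to give vertical ramification. We remove this ramification by taking the degree to be the perfect power $\ell^k$, which allows $\ell x-\lambda$ to be a primitive polynomial. To keep the critical values apart modulo $N$, we take $a$ and $c$ congruent modulo a high power of $N$.

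The main theorem applies whenever the sections pass through all three points of $\PP^1(\F_2)$. If they miss one of these points, the behavior is different.

\begin{thm*}
{[}\ref{thm:positive}{]} Suppose that $D_A$ has normal crossings at $2$. Then $\pi_1(U_A)=1$ if $U_A(\Z)\neq\emptyset$, or if $U_A(\F_2)\neq\emptyset$ and $|A|\leq3$.
\end{thm*}

One configuration at $2$ is left undecided by these theorems, namely four sections that meet in two pairs and whose complement has no integral point (see \ref{rem:left}). For three sections we obtain a complete answer, for every finite set of primes containing $2$.

\begin{thm*}
{[}\ref{thm:three}{]} Let $N$ be an even positive integer. Suppose that $|A|=3$ and that $D_A$ has normal crossings at every prime dividing $N$. Then $U_B$ is simply connected for all $B\equiv A\pmod{N^2}$ if and only if two sections of $D_A$ meet over some prime dividing $N$.
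\end{thm*}

\subsection*{Table of contents.}
The paper has three sections.

\emph{Section 1.} We attach an \'etale cover to each numerical datum of a certain kind and compute its Galois group. This already gives the example of degree $25$.

\emph{Section 2.} We construct such data subject to congruence conditions and prove the main theorem.

\emph{Section 3.} We describe covers along a fiber that meets $D_A$ in at most two points and deduce the last two theorems.

\section*{Notations}

We write $t$ for the coordinate on $\PP^1_{\Z}$ and $v_p$ for the $p$-adic valuation. Base points of fundamental groups are omitted, and all their quotients are continuous. An \emph{\'etale cover} is a finite \'etale morphism.

The letters $A$ and $B$ denote finite subsets of $\PP^1(\Q)=\PP^1(\Z)$. We write $B\equiv A\pmod N$ if there is a bijection $A\to B$ that preserves images in $\PP^1(\Z/N\Z)$. If $\beta=b/q\neq0$ is in lowest terms, then
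\[
U_{\{0,\beta,\infty\}}=\Spec\Z\Bigl[t,\frac1{t(qt-b)}\Bigr].
\]

We say that $D_A$ has \emph{normal crossings at $p$} if its pullback to $\PP^1_{\Z_p}$ is a normal crossings divisor. Equivalently, no three points of $A$ are congruent modulo $p$ and no two are congruent modulo $p^2$ (see \cite[Lemma 2.3]{SY}).

\section{Covers defined by polynomials}

In this section we construct the covers. We begin with a known consequence of Minkowski's theorem (compare \cite[Observation 2.1]{SY}), which lets us compute Galois groups over $\C$.

\begin{lem}\label{lem:geom}
If $V\to U_A$ is a connected \'etale cover, then $\Q$ is algebraically closed in the function field of $V$. In particular $V_{\C}$ is connected.
\end{lem}

\begin{proof}
The scheme $V$ is normal and integral. Let $K$ be the algebraic closure of $\Q$ in its function field. The normalization of $U_A$ in $K(t)$ is $U_A\times\Spec\OO_K$. It lies between $V$ and $U_A$, so it is \'etale over $U_A$. Since $U_A\to\Spec\Z$ is faithfully flat, $\OO_K$ is \'etale over $\Z$. Hence $K=\Q$.
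\end{proof}

\begin{defn}\label{def:datum}
An \emph{admissible datum} is a sequence $(k,\ell,a,c,\lambda)$ of positive integers such that:
\begin{enumerate}
\item $k+1$ and $\ell$ are odd primes, $c$ is odd and $\ell\nmid c\lambda$;
\item $a+kc=\ell^k$;
\item the polynomial
\[
Q=\sum_{j=0}^k\binom kj\frac{\ell^j(-\lambda)^{k-j}}{a+jc}\,x^j
\]
has integer coefficients.
\end{enumerate}
Given such a datum we set
\[
d=\ell^k,\qquad F=x^aQ^c,\qquad\beta=F(\lambda/\ell).
\]
\end{defn}

\begin{rem}\label{rem:parity}
Condition (2) says that $Q$ is monic. Hence $F\in\Z[x]$ is monic of degree $d$. Since $k$ is even, $a$ is odd. Moreover $\gcd(a,c)$ divides both $\ell^k$ and $c$, so it equals $1$.
\end{rem}

\begin{lem}\label{lem:formulas}
For an admissible datum we have
\begin{equation}\label{eq:derivative}
F'=x^{a-1}Q^{c-1}(\ell x-\lambda)^k
\end{equation}
and
\begin{equation}\label{eq:beta}
\beta=\frac{\lambda^d\rho^c}{\ell^a}\neq0,\qquad\text{where}\quad\rho=\frac{k!\,c^k}{\prod_{j=0}^k(a+jc)}.
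\end{equation}
The complex roots of $Q$ are simple and different from $0$ and $\lambda/\ell$.
\end{lem}

\begin{proof}
The operator $a+cx\,\frac{\partial}{\partial x}$ multiplies $x^j$ by $a+jc$. Therefore
\begin{equation}\label{eq:ode}
aQ+cxQ'=(\ell x-\lambda)^k,
\end{equation}
which gives \eqref{eq:derivative}. Next, put $z=a/c$ in the partial fraction expansion
\[
\sum_{j=0}^k\binom kj\frac{(-1)^j}{z+j}=\frac{k!}{z(z+1)\cdots(z+k)}.
\]
As $k$ is even, we find $Q(\lambda/\ell)=\lambda^k\rho\neq0$, and \eqref{eq:beta} follows. We also have $Q(0)=\lambda^k/a\neq0$. By \eqref{eq:ode} a multiple root of $Q$ could only be $\lambda/\ell$, which is not a root.
\end{proof}

\begin{prop}\label{prop:etale}
For an admissible datum, the map $t=F(x)$ defines a connected \'etale cover of $U_{\{0,\beta,\infty\}}$ of degree $d$.
\end{prop}

\begin{proof}
Write $\beta=b/q$ in lowest terms and let $R=\Z[t,1/(t(qt-b))]$. Since $F$ is monic, the $R$-algebra
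\[
R'=R[x]/(F(x)-t)=\Z\Bigl[x,\frac1{F\,(qF-b)}\Bigr]
\]
is free of rank $d$. The second description shows that it is a domain. It remains to check that $F'$ is invertible in $R'$.

The polynomials $x$ and $Q$ divide $F$, so they are invertible in $R'$. The polynomial $qF-b$ vanishes at $\lambda/\ell$, and $\ell x-\lambda$ is primitive because $\ell\nmid\lambda$. By Gauss's lemma $\ell x-\lambda$ divides $qF-b$ in $\Z[x]$, so it is invertible in $R'$ too. We conclude by \eqref{eq:derivative}.
\end{proof}

\begin{thm}\label{thm:galois}
The Galois closure of the cover in \ref{prop:etale} has group $\Alt(d)$. In particular $\Alt(d)$ is a quotient of $\pi_1(U_{\{0,\beta,\infty\}})$.
\end{thm}

\begin{proof}
By \ref{lem:geom} the Galois closure remains connected over $\C$. Its group $G$ is therefore the monodromy group of $F\colon\PP^1_{\C}\to\PP^1_{\C}$. This is a transitive permutation group of degree $d$, generated by local monodromies $\sigma_0$ and $\sigma_\beta$ around $0$ and $\beta$.

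By \ref{lem:formulas}, the permutation $\sigma_0$ has one cycle of length $a$ and $k$ cycles of length $c$. The only critical point over $\beta$ is $\lambda/\ell$, where $F'$ vanishes to order exactly $k$, so $\sigma_\beta$ is a $(k+1)$-cycle. All these lengths are odd, and thus $G\subseteq\Alt(d)$.

We claim that $G$ is primitive. Suppose that it preserves a partition into $m$ blocks, each with at least two elements. The order of $\sigma_\beta$ is the prime $k+1$. If $\sigma_\beta$ moved one block, it would move at least $k+1$ blocks and hence at least $2(k+1)$ points, which it does not. So $\sigma_\beta$ fixes every block, and $\sigma_0$ must permute the blocks transitively. Then $m$ divides the length of each cycle of $\sigma_0$. Since $\gcd(a,c)=1$ we get $m=1$, which proves the claim.

By Jordan's theorem \cite[Theorem 13.9]{Wielandt}, a primitive group of degree $d$ that contains a cycle of prime length at most $d-3$ contains $\Alt(d)$. This applies to $\sigma_\beta$, because $d\geq3^k\geq k+4$.
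\end{proof}

\begin{example}\label{ex:25}
The datum $(k,\ell,a,c,\lambda)=(2,5,3,11,21)$ is admissible, with $Q=x^2-15x+147$. Identity \eqref{eq:ode} reads
\[
3Q+11xQ'=25x^2-210x+441=(5x-21)^2.
\]
We have $Q(21/5)=21\cdot11^2/5^2$, so $\beta=21^{14}\,11^{22}/5^{25}$. The points $0,\beta,\infty$ reduce to $0,1,\infty$ modulo $2$. Thus $D_{\{0,\beta,\infty\}}$ has normal crossings at $2$, while $\pi_1(U_{\{0,\beta,\infty\}})$ surjects onto $\Alt(25)$.
\end{example}

\section{Covers with prescribed congruences}

In the example above, two of the sections meet over each of the primes $3$, $5$, $7$ and $11$. The goal of this section is to move all intersections away from a given finite set of primes.

\begin{prop}\label{prop:existence}
Let $N$ be an even positive integer and let $u\in(\Z/N\Z)^*$. Let $k+1$ be a prime not dividing $N$, and let $\ell>kN^{k+1}$ be a prime. Then there is an admissible datum $(k,\ell,a,c,\lambda)$ such that $\beta$ is a unit at every prime dividing $N$ and $\beta\equiv u\pmod N$.
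\end{prop}

\begin{proof}
Set $M=N^{k+1}$. The primes $k+1$ and $\ell$ are odd and do not divide $M$.

\emph{Choice of $a$ and $c$.} Let $c$ be the integer with
\[
1\leq c\leq M,\qquad(k+1)c\equiv\ell^k\pmod M,
\]
and set $a=\ell^k-kc$. Then $c$ is prime to $N$, hence odd. Since $\ell>kM\geq kc$, we have $a>0$ and $\ell\nmid c$. For the same reason $\ell$ does not divide $a+jc=\ell^k-(k-j)c$ when $0\leq j<k$.

By construction $a\equiv c\pmod M$, so that $a+jc\equiv(j+1)c\pmod M$. If $p\mid N$ and $0\leq j\leq k$, then $v_p(j+1)\leq k<v_p(M)$. It follows that
\begin{equation}\label{eq:valuations}
v_p(a+jc)=v_p(j+1)\qquad\text{for }p\mid N\text{ and }0\leq j\leq k.
\end{equation}

\emph{Choice of $\lambda$.} Let $\lambda_0$ be the largest divisor of $\prod_{j=0}^{k-1}(a+jc)$ that is prime to $N$. It is not divisible by $\ell$. Take $\lambda=w\lambda_0$, where $w$ is a positive integer prime to $\ell N$, to be fixed below. Conditions (1) and (2) of \ref{def:datum} are satisfied.

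\emph{Integrality of $Q$.} The leading coefficient of $Q$ is $1$. Consider the coefficient of $x^j$, with $j<k$, and a prime $p$. If $p\nmid N$, then $v_p(\lambda)\geq v_p(a+jc)$, so the coefficient is $p$-integral. If $p\mid N$, then by \eqref{eq:valuations} its valuation is that of
\[
\frac1{j+1}\binom kj=\frac1{k+1}\binom{k+1}{j+1}.
\]
This is nonnegative because $p\nmid k+1$. So the datum is admissible.

\emph{The class of $\beta$.} For $p\mid N$, equation \eqref{eq:valuations} gives
\[
v_p(\rho)=v_p(k!)-v_p((k+1)!)=0.
\]
By \eqref{eq:beta} we can write $\beta=w^d\beta_0$, where $\beta_0$ does not depend on $w$ and is a unit at every prime dividing $N$. As $\ell>N$, the integer $d=\ell^k$ is prime to the order of $(\Z/N\Z)^*$. Hence the congruence $w^d\beta_0\equiv u\pmod N$ has a solution prime to $N$. By the Chinese remainder theorem we can take this solution to be positive and prime to $\ell$.
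\end{proof}

\begin{thm}\label{thm:main}
Let $N$ be an even positive integer. Suppose that $A$ contains three points that are pairwise distinct modulo every prime dividing $N$. Then for infinitely many $d$ there is a set $B\equiv A\pmod N$ such that $\Alt(d)$ is a quotient of $\pi_1(U_B)$.
\end{thm}

\begin{proof}
Call the three points $\alpha_1,\alpha_2,\alpha_3$. Primitive integer vectors representing $\alpha_1$ and $\alpha_2$ reduce to a basis of $(\Z/N\Z)^2$. After multiplying one of them by a unit, we obtain an element of $\SL_2(\Z/N\Z)$ that sends $0$ and $\infty$ to the classes of $\alpha_1$ and $\alpha_2$. Lift it to $g\in\SL_2(\Z)$. The point $g^{-1}(\alpha_3)$ differs from $0$ and $\infty$ modulo every prime dividing $N$, so its class is a unit $u\in(\Z/N\Z)^*$.

Fix a prime $k+1$ not dividing $N$. By \ref{prop:existence} and \ref{thm:galois}, for every sufficiently large prime $\ell$ there is $\beta\equiv u\pmod N$ such that $\Alt(\ell^k)$ is a quotient of $\pi_1(U_{\{0,\beta,\infty\}})$. Put $B_0=\{g(0),g(\infty),g(\beta)\}$. Then $B_0\equiv\{\alpha_1,\alpha_2,\alpha_3\}\pmod N$, and $g$ induces an isomorphism $U_{\{0,\beta,\infty\}}\simeq U_{B_0}$.

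Congruence classes in $\PP^1(\Q)$ are infinite, so we can enlarge $B_0$ to a set $B\equiv A\pmod N$. Since $U_B$ is a dense open subscheme of the normal integral scheme $U_{B_0}$, the map $\pi_1(U_B)\to\pi_1(U_{B_0})$ is surjective.
\end{proof}

\begin{cor}\label{cor:false}
Let $S$ be a finite set of primes and let $3\leq r\leq6$. For infinitely many $d$ there is a set $B$ of $r$ points such that $D_B$ has normal crossings at $2$ and at every prime of $S$, and $\Alt(d)$ is a quotient of $\pi_1(U_B)$.
\end{cor}

\begin{proof}
Let $n$ be the product of the primes in $S\cup\{2\}$, and let $A$ consist of the first $r$ of the points
\[
0,\quad1,\quad\infty,\quad n,\quad1+n,\quad1/n.
\]
For a prime $p\mid n$, these six points are distinct modulo $p^2$, and modulo $p$ they fall into three pairs. So $D_B$ has normal crossings at $p$ for every $B\equiv A\pmod{n^2}$. Now apply \ref{thm:main} with $N=n^2$.
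\end{proof}

\section{Fibers that meet the divisor in two points}

In this section we prove the positive results. Their common hypothesis is that, for some prime $p$, the sections have normal crossings at $p$ and pass through at most two points of $\PP^1(\F_p)$.

\begin{notation}\label{not:fiber}
We fix a prime $p$ at which $D_A$ has normal crossings, and an algebraic closure $\kappa$ of $\F_p$. Let $V\to U_A$ be a connected Galois \'etale cover with group $G$, and let $Y$ be the normalization of $\PP^1_{\Z}$ in the function field of $V$. The stabilizer in $G$ of a point $y\in Y(\kappa)$ is denoted by $I_y$.
\end{notation}

\begin{rem}\label{rem:abhyankar}
We will use Abhyankar's lemma \cite[XIII, 5.2 and 5.3]{SGA1} in the following form. Let $x\in\PP^1(\kappa)$, and let $\OO$ be the strict henselization of $\PP^1_{\Z}$ at $x$. Let $t_1,\dots,t_s$, with $0\leq s\leq2$, be local equations of the sections of $D_A$ through $x$. They are part of a regular system of parameters. The generic points of $D_A$ have characteristic zero, so every cover is tamely ramified there. The lemma then says that every connected \'etale cover of $\Spec\OO[1/(t_1\cdots t_s)]$ is dominated by the one obtained by adjoining $t_1^{1/n},\dots,t_s^{1/n}$, for some $n$ prime to $p$. For a point $y\in Y(\kappa)$ over $x$, this has three consequences.
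\begin{enumerate}
\item The group $I_y$ is a quotient of $\mu_n(\kappa)^s$. So it is abelian, of order prime to $p$.
\item If $s\leq1$, then $Y_\kappa$ is smooth at $y$. This is clear for $s=0$. For $s=1$, the strict henselization of $Y$ at $y$ is $\OO[t_1^{1/e}]$ for some $e$, and $t_1$ is a uniformizer of $\OO/p\OO$.
\item If $y\in Y(\F_p)$, then $\gamma^p=\gamma$ for all $\gamma\in I_y$. Indeed, a lift of Frobenius to the decomposition group acts on $I_y$ by conjugation as Frobenius acts on $\mu_n(\kappa)^s$, that is, by $\gamma\mapsto\gamma^p$. Since the residue field of $y$ is $\F_p$, the decomposition group equals the abelian group $I_y$, so this action is trivial.
\end{enumerate}
\end{rem}

\begin{lem}\label{lem:twopoints}
In the situation of \ref{not:fiber}, suppose that every point of $A$ reduces to one of two distinct points $x_1,x_2\in\PP^1(\F_p)$. Let $C$ be an irreducible component of $Y_\kappa$ and let $H\subseteq G$ be its stabilizer. Then:
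\begin{enumerate}
\item $C$ maps onto $\PP^1_\kappa$ and has exactly one point $y_i$ over each $x_i$, and $H\subseteq I_{y_1}\cap I_{y_2}$;
\item $G$ is generated by $I_{y_1}$ and $I_{y_2}$;
\item if at most one point of $A$ reduces to $x_2$, then $G$ is abelian.
\end{enumerate}
\end{lem}

\begin{proof}
The scheme $Y$ is proper over $\Z$, and $H^0(Y,\OO_Y)=\Z$ by \ref{lem:geom}. By Zariski's connectedness theorem $Y_\kappa$ is connected. Since $Y_\kappa\to\PP^1_\kappa$ is finite and surjective, each irreducible component of $Y_\kappa$ is a curve mapping onto $\PP^1_\kappa$.

Over $\PP^1_\kappa-\{x_1,x_2\}$ the scheme $Y_\kappa$ is a $G$-torsor. Hence its components are the translates $gC$, and distinct components can meet only over $x_1$ or $x_2$. Moreover the normalization $\widetilde C$ of $C$ is a Galois cover of $\PP^1_\kappa$ with group $H$, unramified away from $x_1$ and $x_2$.

(1) The inertia group of a point of $\widetilde C$ is contained in $I_y$, where $y$ is its image in $C$. By \ref{rem:abhyankar}(1), the cover $\widetilde C\to\PP^1_\kappa$ is tame. A connected tame cover of $\PP^1_\kappa$ that is unramified away from two points has the form $z\mapsto z^m$ in suitable coordinates. So $\widetilde C$ has a single point over each $x_i$. The same is then true of $C$, and this point is fixed by $H$.

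(2) Let $G'$ be the subgroup generated by $I_{y_1}$ and $I_{y_2}$. Suppose that $gC$ meets $C$. If $gC=C$, then $g\in H\subseteq G'$. Otherwise the two curves meet over some $x_i$. Their only points over $x_i$ are $gy_i$ and $y_i$, so $g\in I_{y_i}\subseteq G'$. Therefore $g_1C\cap g_2C\neq\emptyset$ implies $g_1G'=g_2G'$. Since $Y_\kappa$ is connected, $G'=G$.

(3) By \ref{rem:abhyankar}(2), $C$ is the only component through $y_2$. Hence $I_{y_2}\subseteq H\subseteq I_{y_1}$, and $G=I_{y_1}$ is abelian.
\end{proof}

\begin{prop}\label{prop:abelian}
Suppose that $|A|\leq3$. Suppose also that, for some prime $p$, the divisor $D_A$ has normal crossings at $p$ and the image of $A$ in $\PP^1(\F_p)$ has at most two elements. Then $\pi_1(U_A)$ is abelian. If moreover $D_A$ has normal crossings at $2$, then $\pi_1(U_A)=1$.
\end{prop}

\begin{proof}
Choose $x_1,x_2$ as in \ref{lem:twopoints}. Since $|A|\leq3$, we can number them so that at most one point of $A$ reduces to $x_2$. By \ref{lem:twopoints}(3) every finite quotient of $\pi_1(U_A)$ is abelian, and so is $\pi_1(U_A)$. The last claim follows from \cite[Theorem 2.6]{SY}, which says that $\pi_1(U_A)$ has no nontrivial finite solvable quotient when $D_A$ has normal crossings at $2$.
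\end{proof}

\begin{rem}
Let $A=\{0,b/q,\infty\}$, with $b/q\neq0$ in lowest terms. Proposition \ref{prop:abelian} applies as soon as some prime divides $bq$ exactly once. So for a counterexample of this form to the conjecture, $bq$ must be odd and every prime factor of $bq$ must occur at least twice. Counterexamples such as \ref{ex:25} are therefore sparse, although by \ref{prop:existence} they occur in every invertible congruence class.
\end{rem}

\begin{thm}\label{thm:positive}
Suppose that $D_A$ has normal crossings at $2$. Then $\pi_1(U_A)=1$ in each of the following cases:
\begin{enumerate}
\item $U_A(\F_2)\neq\emptyset$ and $|A|\leq3$;
\item $U_A(\Z)\neq\emptyset$.
\end{enumerate}
\end{thm}

\begin{proof}
In both cases the image of $A$ in $\PP^1(\F_2)$ has at most two elements. So (1) is \ref{prop:abelian} with $p=2$.

For (2), let $V\to U_A$ be a connected Galois \'etale cover with group $G$, and use the notation of \ref{lem:twopoints} with $p=2$. Let $\xi\in U_A(\Z)$. By Minkowski's theorem, the pullback of $V$ along $\xi$ is a disjoint union of copies of $\Spec\Z$. Hence all the points of $Y_\kappa$ over the reduction of $\xi$ are defined over $\F_2$. One of them lies on $C$. It lies on no other component, because $V_\kappa$ is smooth. It follows that $\Gal(\kappa/\F_2)$ preserves $C$, and so it fixes the unique point $y_i$ of $C$ over $x_i$.

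Thus $y_1,y_2\in Y(\F_2)$. By \ref{rem:abhyankar}(3) every $\gamma\in I_{y_i}$ satisfies $\gamma^2=\gamma$, so both groups $I_{y_i}$ are trivial. By \ref{lem:twopoints}(2) we get $G=1$.
\end{proof}

\begin{thm}\label{thm:three}
Let $N$ be an even positive integer. Suppose that $|A|=3$ and that $D_A$ has normal crossings at every prime dividing $N$. The following are equivalent:
\begin{enumerate}
\item $\pi_1(U_B)=1$ for every $B\equiv A\pmod{N^2}$;
\item two points of $A$ are congruent modulo some prime dividing $N$.
\end{enumerate}
\end{thm}

\begin{proof}
Assume that (2) holds at the prime $p$, and let $B\equiv A\pmod{N^2}$. Then $D_B$ has normal crossings at $2$ and at $p$, and the image of $B$ in $\PP^1(\F_p)$ has two elements. So $\pi_1(U_B)=1$ by \ref{prop:abelian}. If (2) fails, then \ref{thm:main}, applied with $N^2$ in place of $N$, shows that (1) fails.
\end{proof}

\begin{rem}\label{rem:left}
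Suppose that $D_A$ has normal crossings at $2$. If $U_A(\F_2)=\emptyset$, which is automatic for $|A|\geq5$, then by \ref{thm:main} there are counterexamples to the conjecture arbitrarily close to $A$ in the $2$-adic topology. If $U_A(\F_2)\neq\emptyset$, then $|A|\leq4$, and \ref{thm:positive} gives $\pi_1(U_A)=1$ unless $|A|=4$ and $U_A(\Z)=\emptyset$. We do not know whether $\pi_1(U_A)$ can be nontrivial in this last case.
\end{rem}

\begin{thebibliography}{SGA1}

\bibitem[Hil92]{Hilbert}
D.~Hilbert, \emph{Ueber die Irreducibilit\"at ganzer rationaler Functionen mit ganzzahligen Coefficienten}, J. Reine Angew. Math. \textbf{110} (1892), 104--129.

\bibitem[Iha94]{Ihara}
Y.~Ihara, \emph{Horizontal divisors on arithmetic surfaces associated with Belyi uniformizations}, in: The Grothendieck Theory of Dessins d'Enfants, London Math. Soc. Lecture Note Ser. 200, Cambridge University Press, 1994, 245--254.

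\bibitem[LZ04]{LZ}
S.~K. Lando and A.~K. Zvonkin, \emph{Graphs on Surfaces and Their Applications}, Encyclopaedia Math. Sci. 141, Springer, 2004.

\bibitem[SGA1]{SGA1}
A.~Grothendieck, \emph{Rev\^etements \'etales et groupe fondamental (SGA 1)}, Lecture Notes in Math. 224, Springer, 1971.

\bibitem[SY26]{SY}
R.~Shimizu and N.~Yamaguchi, \emph{On branched coverings of the projective line over the integers}, preprint (2026), arXiv:2608.15057.

\bibitem[Wie64]{Wielandt}
H.~Wielandt, \emph{Finite Permutation Groups}, Academic Press, 1964.

\bibitem[Yam26]{Yamaguchi}
N.~Yamaguchi, \emph{Extension of solvable coverings across horizontal divisors over the integers}, preprint (2026), arXiv:2610.02948.

\bibitem[Zap00]{Zapponi}
L.~Zapponi, \emph{Fleurs, arbres et cellules: un invariant galoisien pour une famille d'arbres}, Compositio Math. \textbf{122} (2000), 113--133.

\end{thebibliography}

\end{document}
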